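\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-A}{Theorem A}
\newtheorem*{theorem-B}{Theorem B}
\newtheorem*{theorem-C}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\LG}{{\check G}}
\newcommand{\LT}{{\check T}}
\newcommand{\LQ}{{\check Q}}
\newcommand{\LL}{{\check\Lambda}}
\newcommand{\La}{{\check\alpha}}
\newcommand{\Lb}{{\check\beta}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\Ut}{\mathfrak U_\zeta^t}
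\newcommand{\uu}{\mathrm u}
\newcommand{\Gr}{\mathcal G\mathfrak r}
\newcommand{\da}{{\downarrow}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\title[The deformed center and its specialization]
{The deformed center of the small quantum group and its specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the isomorphism, due to Bezrukavnikov, Boixeda Alvarez,
Shan and Vasserot, between the equivariant cohomology of an affine Spaltenstein
fiber and the center of the deformed category of graded modules over the small
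quantum group. On the algebraic side it uses only the PBW theorem and the
$\mathfrak{sl}_2$ relations. Their theorem also asserts that the specialization of
this isomorphism is injective. We show that this assertion is false in type $B_2$,
and that it is true in every type on the Weyl group invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
The subject of this paper is Theorem A of \cite{BBSV}, which computes a deformed
center of the small quantum group by means of affine Springer theory.

Let $\LG$ be a simply connected quasi-simple group with maximal torus $\LT$ and
weight lattice $\LL$. Let $\zeta$ be a root of unity whose order $\ell$ is as in
\S\ref{sec:notation}, and let $\uu_\zeta$ be the small quantum group. The category
$\calC_\bbC=\uu_\zeta\md^\LL$ of graded modules has a deformation
$\calC_S=\Ut\md^\LL_S$ over the completion $S$ of $\bbC[\LT]$ at $1$, see \cite{AJS}.

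Let $G\supset T$ be the dual group and torus, and $\Gr$ the affine Grassmannian of
$G$. Let $\Gr^\zeta$ be the fixed locus of the loop rotation by $\zeta$. Choose a
regular element $s\in\frakt$ and put $\gamma=t^\ell s$. The affine Spaltenstein
fiber ${}^0\Gr^\zeta_{\gamma_\ell}$ of \cite{BBSV} is
$$X=\big\{gG[[t]]\in\Gr^\zeta\ ;\ \Ad(g^{-1})\gamma\in t\frakg[[t]]\big\}.$$
The group $W_{\ell,\ex}=W\ltimes\ell\LL$ acts on its cohomology. The subscript
$\hat0$ denotes completion at the augmentation ideal of $H^\bullet_T(\mathrm{pt})$.

\begin{theorem-A}[Theorem \ref{thm:center}]
There is an isomorphism of $S$-algebras
$$\bfa:H^\bullet_T(X)_{\hat0}\xrightarrow{\ \sim\ }Z(\Ut\md^\LL_S).$$
Its specialization is an algebra homomorphism
$\bar\bfa:H^\bullet(X)\to Z(\uu_\zeta\md^\LL)$ which takes
$H^\bullet(X)^{\ell\LL}$ into $Z(\uu_\zeta)^\LT$. Both maps respect the
decompositions by connected components and by blocks.
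\end{theorem-A}

This is all of \cite[Theorem A]{BBSV} except for one assertion, namely that
$\bar\bfa$ is injective. We do not prove that assertion, because it is false.

\begin{theorem-B}[Theorem \ref{thm:B2}]
Let $\LG=Sp_4$ and let $\ell\geqslant5$ be odd. There is a nonzero class in
$H^4(X)^{\ell\LL}$ which is killed by $\bar\bfa$.
\end{theorem-B}

In \cite[\S4.1]{BBSV} the injectivity is obtained from an inclusion
$Z(\calC_S)\otimes_S\bbC\subset Z(\calC_\bbC)$, for which no argument is given. Such
an inclusion is automatic over a discrete valuation ring, but not over a base of
higher dimension. The injectivity is also quoted, for the principal block, in
\cite{BBMY}; our example lies in a singular block. Theorem B disproves the first two
isomorphisms in \cite[Conjecture A]{BBSV} as well.

The lower bound for the dimension of the center in \cite{BBSV}, see also \cite{HKL},
involves only the $W_{\ell,\ex}$-invariant classes. For these we can repair the
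statement.

\begin{theorem-C}[Theorem \ref{thm:inv}]
In every type, the map $\bar\bfa$ is injective on $H^\bullet(X)^W$. In particular it
embeds $H^\bullet(X)^{W_{\ell,\ex}}$ into $Z(\uu_\zeta)^\LT$.
\end{theorem-C}

The proof of Theorem A ends with \S\ref{sec:center} and does not use the rest of the
paper. We do not reprove Theorems B and C of \cite{BBSV}.

\subsection{Ingredients of proofs}
As in \cite{BBSV}, both sides of Theorem A are identified with a ring of
congruences. There, the center is computed from the theory of \cite{AJS}: one uses
generic semisimplicity, strong linkage, and a presentation by a quiver with relations
of the projective objects along each wall. The same method of localization is used in
\cite{F} and \cite{Si}.

We replace these ingredients by one formula, \eqref{eq:projector}, for the projector
on a generic baby Verma module. It shows that the projector has simple poles. The
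residues along a wall add up to zero, and residues which belong to different strings
have no composition factor in common. Hence they add up to zero on each string, which
is the required statement. The composition factors are found by a divisibility
argument on characters. On the geometric side we work in $\Gr$ itself, with a single
paving. We need neither the partial affine flag varieties nor the classification of
the one-dimensional orbits.

Several ideas are borrowed. The chain of extremal vectors in Lemma \ref{lem:chain}
goes back to modular Lie theory \cite{R}, and underlies \cite[\S5]{AJS}. The
statement of Lemma \ref{lem:factors} is known from \cite[\S6]{AJS}. Formula
\eqref{eq:projector} is a variant of the classical expression of a central idempotent
of a Frobenius algebra by dual bases; see \cite{BT} for another use of Frobenius
structures in this setting. The paving is of the kind constructed in \cite{GKM} and
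\cite[\S2.3]{BBSV}, and the induction on cells is that of \cite{HHH}. The trace in
Lemma \ref{lem:trace} is an analogue of the modified trace of \cite{GP}. All of these
steps are proved below.

\subsection{Perspectives}
We do not determine the kernel of $\bar\bfa$ in general. In type $A$, the group $W$
acts trivially on the lattice invariants of a regular block, by \cite{BL}. So
Theorem C gives the injectivity on these invariants. Our results do not contradict
the conjecture of \cite{BBSV} that $H^\bullet(X)^{W_{\ell,\ex}}\simeq Z(\uu_\zeta)^\LG$.

\subsection{Notation}\label{sec:notation}
Let $\Phi\supset\Phi^+$ be the roots and the positive roots of $G$, and
$N=|\Phi^+|$. The coroots $\La$ span $\LQ\subset\LL=X_*(T)$, and $\check\rho$ is the
half sum of the positive ones. The integer $\ell$ is odd, at least the Coxeter number
$h$, prime to $e=|\LL/\LQ|$, and prime to $3$ in type $G_2$. We take $\zeta^{1/e}$ to
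be an $\ell$-th root of unity.

Normalize the invariant form on $\frakt$ so that the short coroots have square length
$2$, and use it to identify $\frakt$ with $\frakt^*$. Then $\La=d_\alpha\alpha$ with
$d_\alpha\in\{1,2,3\}$. The exponential map identifies $S$ with
$\bbC[[\frakt]]=H_T^\bullet(\mathrm{pt})_{\hat0}$, a factorial ring in which the
positive roots are pairwise non-associate primes. Let $\frakm$ be its maximal ideal
and $\bbK$ its fraction field. Let $S_\alpha$ be the localization of $S$ at the prime
ideal $(\alpha)$, and $\Bbbk_\alpha$ its residue field. We write $M_R=M\otimes_SR$.

The groups $W_{\ell,\af}=W\ltimes\ell\LQ$ and $W_{\ell,\ex}$ act on $\LL$ without any
shift, and on $S$ through $W$. Cohomology has complex coefficients.

\section{Cohomology of the affine Spaltenstein fiber}

\subsection{The ring of congruences}
For $\alpha\in\Phi$ and $c\in\LL$, let $n_\alpha(c)\in\{0,\dots,\ell-1\}$ be the
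residue of $\langle\alpha,c\rangle$ modulo $\ell$, and set
$$\alpha\da c=c-n_\alpha(c)\La.$$
This is the image of $c$ under a reflection in $W_{\ell,\af}$ with linear part
$s_\alpha$. The map $c\mapsto\alpha\da c$ is a bijection with inverse
$c\mapsto(-\alpha)\da c$. We call its orbits the \emph{$\alpha$-strings}. Define
$$\calZ=\big\{a\in\Fun(\LL,S)\ ;\ a_c\equiv a_{\alpha\da c}\bmod\alpha
\ \text{ for all }\alpha\in\Phi,\ c\in\LL\big\}.$$
The group $W_{\ell,\ex}$ acts on $\calZ$ by $(wa)_c=w(a_{w^{-1}c})$. Since
$s_\alpha f\equiv f\bmod\alpha$ for $f\in S$, we have
\begin{equation}\label{eq:equivariant}
a_{wc}=w(a_c)\ \text{ for all }w\in W_{\ell,\af},\ c\in\LL
\quad\Longrightarrow\quad a\in\calZ.
\end{equation}
We also set
$$D(c)=\prod_{\alpha\in\Phi,\ 0<n_\alpha(c)<\ell/2}\alpha.$$
Up to a sign, this is the product of the positive roots with $n_\alpha(c)\neq0$. It
satisfies $D(wc)=w(D(c))$ for $w\in W_{\ell,\ex}$.

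\subsection{Cells and curves}
Let $U_{\alpha,m}(z)=\exp(zt^me_\alpha)$, where $e_\alpha\in\frakg$ is a root vector.
The pair $(\alpha,m)$ is called positive if its height $\mathrm{ht}(\alpha)+mh$ is
positive. Let $I$ be the corresponding Iwahori subgroup. We write $t^c$ also for the
point $t^cG[[t]]$ of $\Gr$. Put $m_\alpha(c)=\langle\alpha,c\rangle-n_\alpha(c)$ and
$$\Phi_c=\{\alpha\in\Phi\ ;\ n_\alpha(c)\neq0\text{ and }(\alpha,m_\alpha(c))
\text{ is positive}\}.$$
If $\alpha\in\Phi_c$ then $\langle\alpha,c\rangle>0$. So the elements of $\Phi_c$ are
pairwise non-proportional.

\begin{lemma}\label{lem:cells}\hfill
\begin{itemize}
\item[(a)] The set $C_c=X\cap It^c$ is $T$-equivariantly isomorphic to the
representation of $T$ with weights $\Phi_c$.
\item[(b)] If $n_\alpha(c)\neq0$, the points $t^c$ and $t^{\alpha\da c}$ are joined
in $X$ by a $T$-stable $\mathbb P^1$ of weight $\pm\alpha$. If $\alpha\in\Phi_c$,
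then $t^{\alpha\da c}$ lies in the closure of $It^c$.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $It^c$ are written uniquely as $gt^c$ with
$g=\prod U_{\alpha,m}(z_{\alpha,m})$. Here the product, ordered by height, runs over
the positive pairs with $m<\langle\alpha,c\rangle$. Such a point is in $\Gr^\zeta$ if
and only if $z_{\alpha,m}=0$ whenever $\ell\nmid m$. It is then in $X$ if and only if
$\Ad(g^{-1})\gamma\in\Ad(t^c)\,t\frakg[[t]]$. This means that the coefficient of
$t^{m+\ell}e_\alpha$ in $\Ad(g^{-1})\gamma$ vanishes for each positive pair with
$\ell\mid m$ and $m+\ell\leqslant\langle\alpha,c\rangle$.

By homogeneity, this coefficient is the sum of $\alpha(s)z_{\alpha,m}$ and of a
polynomial in coordinates of smaller height. Since $\alpha(s)\neq0$, the equations
can be solved successively. The coordinates which remain free are those with
$\ell\mid m$ and $\langle\alpha,c\rangle-\ell<m<\langle\alpha,c\rangle$. This proves
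(a).

For (b), let $m=m_\alpha(c)$. We have
$\Ad(U_{\alpha,m}(-z))\gamma=\gamma+z\alpha(s)t^{m+\ell}e_\alpha$, with $\ell\mid m$
and $m+\ell>\langle\alpha,c\rangle$. So the curve $U_{\alpha,m}(z)t^c$ lies in $X$. By
the usual computation in $SL_2$, its closure is a $\mathbb P^1$ whose point at
infinity is $t^{\alpha\da c}$. If $\alpha\in\Phi_c$, the curve lies in $It^c$.
\end{proof}

\subsection{The equivariant cohomology}

\begin{proposition}\label{prop:coh}
Restriction to the points $t^c$ is an isomorphism
$\res:H_T^\bullet(X)_{\hat0}\to\calZ$. It induces an isomorphism
$H^\bullet(X)\simeq\calZ/\frakm\calZ$.
\end{proposition}

\begin{proof}
Enumerate $\LL=\{c_1,c_2,\dots\}$ compatibly with the closure order of the
$I$-orbits. Then $X_i=C_{c_1}\cup\dots\cup C_{c_i}$ is a projective variety. The
cells have even real dimension, so we have exact sequences
$$0\to H^\bullet_{T,\mathrm{cpt}}(C_{c_i})\to H_T^\bullet(X_i)\to
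H_T^\bullet(X_{i-1})\to0.$$
The first term is free on the Thom class. Lift this class to a homogeneous element
$\xi_{c_i}$ of $H_T^\bullet(X)$, which in each degree is the inverse limit of the
$H^\bullet_T(X_i)$. The degrees of the $\xi_c$ are at most $2N$. Hence
\begin{equation}\label{eq:basis}
H_T^\bullet(X)_{\hat0}=\prod_{c\in\LL}S\,\xi_c,
\end{equation}
and the quotient of this module by $\frakm$ is $H^\bullet(X)$.

The class $\xi_{c_i}$ restricts to $0$ at $c_1,\dots,c_{i-1}$, and to
$\pm\prod_{\alpha\in\Phi_{c_i}}\alpha$ at $c_i$. Thus $\res$ is injective. Its image
is contained in $\calZ$ by Lemma \ref{lem:cells}(b). Suppose that $a\in\calZ$
vanishes at $c_1,\dots,c_{i-1}$. By the same lemma, $a_{c_i}$ is divisible by each
$\alpha\in\Phi_{c_i}$, hence by their product. Subtracting a multiple of
$\res(\xi_{c_i})$, we can make $a$ vanish at $c_i$ too. By induction, $a$ is in the
image of \eqref{eq:basis}.
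\end{proof}

The action of $W_{\ell,\ex}$ on $H^\bullet(X)$ is the one induced from $\calZ$, as in
\cite[\S2.3.3]{BBSV}. The lattice acts through the translations of $X$.

\section{Quantum groups and their representations}

\subsection{Module categories}\label{sec:cat}
A reduced expression of the longest element of $W$ determines an enumeration
$\beta_1,\dots,\beta_N$ of $\Phi^+$. It also determines root vectors $E_k$, $F_k$ of
weights $\pm\Lb_k$ in the De Concini--Kac quantum group. The algebra $\Ut$ is the
quotient of the latter by the central elements $E_k^\ell$ and $F_k^\ell$. We use two
standard facts, see \cite{DK} and \cite[\S1]{AJS}.
\begin{itemize}
\item We have $\Ut=\uu^-\otimes\bbC[K_\nu\,;\,\nu\in\LL]\otimes\uu^+$. The monomials
$F_N^{a_N}\cdots F_1^{a_1}$ with $0\leqslant a_k<\ell$ form a basis of $\uu^-$, and
likewise for $\uu^+$.
\item For $\beta=\beta_k$, the elements $E_k$, $F_k$, $K_\Lb$ satisfy the relations
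of quantum $\mathfrak{sl}_2$ with parameter $\zeta_\beta=\zeta^{d_\beta}$.
\end{itemize}

Let $R$ be a Noetherian commutative $S$-algebra. An object of $\calC_R$ is an
$\LL$-graded $\Ut\otimes R$-module $M$, finitely generated over $R$, such that
$K_\nu$ acts on $M_\mu$ by $\zeta^{(\nu,\mu)}\exp(\nu)$. If $m\in M_\mu$ is killed by
$E_k$, then for $0<j<\ell$ we have
\begin{equation}\label{eq:sl2}
E_kF_k^jm=[j]_{\zeta_\beta}\,
\frac{\zeta_\beta^{p}\exp(d_\beta\beta)-\zeta_\beta^{-p}\exp(-d_\beta\beta)}
{\zeta_\beta-\zeta_\beta^{-1}}\,F_k^{j-1}m,
\end{equation}
where $p=\langle\beta,\mu\rangle+1-j$. The coefficient is a unit of $S$ if
$\ell\nmid p$. It is a unit times $\beta$ if $\ell\mid p$.

Let $Q_\mu\in\calC_S$ be the module induced from the rank one $\bbC[K_\nu]$-module of
weight $\mu$. It is free of rank $\ell^{2N}$ over $S$, and $\Hom(Q_\mu,M)=M_\mu$. So
the $Q_{\mu,R}$ are projective generators of $\calC_R$. It follows that a projective
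$P\in\calC_S$ is free over $S$, and that $\Hom(P,M)_R=\Hom(P_R,M_R)$. The center of
$\calC_R$ is the center of its full subcategory on the $Q_{\mu,R}$. In particular,
base change gives a homomorphism $Z(\calC_S)\to Z(\calC_R)$.

\subsection{Baby Verma modules}
Put $\sigma=(\ell-1)\check\rho$. Let $\Delta_c\in\calC_S$ be the baby Verma module
with highest weight $c+\sigma$. It is free over $\uu^-\otimes S$ on a highest weight
vector $v$, so
$$\ch\Delta_c=e^{c+\sigma}\prod_{\beta\in\Phi^+}\pi_\beta,\qquad
\pi_\beta=1+e^{-\Lb}+\dots+e^{-(\ell-1)\Lb}.$$
This character is $W$-symmetric about $c$. The lowest weight is $c-\sigma$. Over a
field, $\Delta_c$ has a simple head $L_c$, and the $L_c$ are the simple objects.
We set
$$E_\tp=E_1^{\ell-1}\cdots E_N^{\ell-1},\qquad F_\tp=F_N^{\ell-1}\cdots F_1^{\ell-1},
\qquad v_k=F_k^{\ell-1}\cdots F_1^{\ell-1}v.$$

\begin{lemma}\label{lem:chain}
For $0<j<\ell$ we have $E_kF_k^jv_{k-1}=\kappa\,F_k^{j-1}v_{k-1}$. Here $\kappa$ is a
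unit times $\beta_k$ if $j=n_{\beta_k}(c)$, and is a unit otherwise. Consequently
$E_\tp F_\tp v$ is a unit times $D(c)v$.
\end{lemma}

\begin{proof}
Let $w$ be the product of the first $k-1$ letters of the reduced expression. Then
\begin{equation}\label{eq:chamber}
w\Phi^+=\{-\beta_1,\dots,-\beta_{k-1},\beta_k,\dots,\beta_N\},
\end{equation}
and $\beta_k$ is simple in this positive system. The weight of $v_{k-1}$ is
$c+w\sigma$. By symmetry it is the highest weight of $\Delta_c$ relative to
$w\Phi^+$, so $E_kv_{k-1}=0$. Now apply \eqref{eq:sl2}, with
$\langle\beta_k,c+w\sigma\rangle+1=\langle\beta_k,c\rangle+\ell$. The last claim
follows by descending from $v_N$ to $v_0=v$.
\end{proof}

In particular $E_\tp\neq0$. So it spans the weight $2\sigma$ subspace of $\uu^+$,
which is the highest one.

\begin{lemma}\label{lem:factors}\hfill
\begin{itemize}
\item[(a)] The module $\Delta_{c,\bbK}$ is simple.
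\item[(b)] Let $\alpha\in\Phi^+$. Over $\Bbbk_\alpha$, the module $\Delta_c$ is
simple if $n_\alpha(c)=0$. Otherwise it has length two, with composition factors
$L_c$ and $L_{\alpha\da c}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be a nonzero subquotient of $\Delta_c$ over one of these fields, and let
$\beta=\beta_j$ be a root which is nonzero in the field. By \eqref{eq:sl2}, a weight
vector killed by $E_j$ generates an $\ell$-dimensional module over $E_j$, $F_j$. By
induction on the dimension, $\pi_\beta$ divides $\ch M$.

The $\pi_\beta$ are pairwise coprime in the factorial ring $\bbC[\LQ]$, because their
zero sets meet in codimension two. So the product of the above $\pi_\beta$ divides
$e^{-c-\sigma}\ch M$. Newton polytopes add under multiplication, and that of $\ch M$
is contained in that of $\ch\Delta_c$. Over $\bbK$, it follows that $\ch M$ is a
multiple of $\ch\Delta_c$ by a scalar, which proves (a). Over $\Bbbk_\alpha$, it
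follows that
$$\ch M=e^{c+\sigma}\,g_M(e^{-\La})\prod_{\beta\neq\alpha}\pi_\beta$$
for a nonzero polynomial $g_M$ of degree $<\ell$.

Write $\alpha=\beta_k$ and $n=n_\alpha(c)$, and let $w$ be as in \eqref{eq:chamber}.
Let $M'$ be the sum of the weight spaces of $M$ on the line $c+w\sigma+\bbZ\La$.
Since $\alpha$ is simple in $w\Phi^+$, only one monomial of
$\prod_{\beta\neq\alpha}\pi_\beta$ contributes to this line. Therefore
$$\ch M'=e^{c+w\sigma}g_M(e^{-\La})\neq0.$$
For $M=\Delta_c$, the space $M'$ has the basis $F_k^jv_{k-1}$, $0\leqslant j<\ell$.
By Lemma \ref{lem:chain}, it has no proper nonzero graded subspace stable under
$E_k$, $F_k$ if $n=0$. If $n\neq0$ it has exactly one, spanned by the vectors with
$j\geqslant n$.

Let $M$ be a proper nonzero submodule of $\Delta_c$. Then both $M'$ and
$(\Delta_c/M)'$ are nonzero. Hence $n\neq0$ and $g_M(z)=z^n+\dots+z^{\ell-1}$. Since
this determines $\ch M$, the modules $M$ and $\Delta_c/M$ are simple, and $M$ has
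highest weight $c+\sigma-n\La$. Finally, if $n\neq0$ then $E_\tp v_N=0$ over
$\Bbbk_\alpha$. So the submodule $\uu^+\Bbbk_\alpha v_N$ does not contain $v$, and it
is proper and nonzero.
\end{proof}

\subsection{Projectors}
Let $f\in\uu^-$ be nonzero and homogeneous. Choose a homogeneous $g\in\uu^-$ such
that $gf$ is nonzero and has minimal weight. The vector $gfv$ is killed by all $F_k$,
so it is a lowest weight vector of the simple module $\Delta_{c,\bbK}$. Thus $gf$ is
a nonzero multiple of $F_\tp$.

Hence, given a homogeneous basis $(f_i)$ of $\uu^-$, there are homogeneous elements
$g_i\in\uu^-$ such that $g_if_j=\delta_{ij}F_\tp$ whenever $f_i$ and $f_j$ have the
same weight. Let $1_\mu$ be the projection on the weight $\mu$ subspace of a module.

\begin{proposition}\label{prop:projector}
The category $\calC_\bbK$ is semisimple. The projector $\varepsilon_c$ on the
$\Delta_{c,\bbK}$-isotypic component satisfies
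\begin{equation}\label{eq:projector}
D(c)\,\varepsilon_c=\kappa_c\sum_if_i\,E_\tp\,1_{c-\sigma}\,g_i
\qquad\text{for some }\kappa_c\in S^\times.
\end{equation}
\end{proposition}

\begin{proof}
The operator $E_\tp1_{c-\sigma}$ is zero on $\Delta_{c'}$ unless $c-\sigma$ and
$c+\sigma$ are both weights of $\Delta_{c'}$. This forces $c'\leqslant c$ and
$c\leqslant c'$. By Lemma \ref{lem:chain}, the operator $f_iE_\tp1_{c-\sigma}g_j$
takes the basis vector $f_kv$ of $\Delta_c$ to $\delta_{jk}\kappa_c^{-1}D(c)f_iv$,
for a unit $\kappa_c$ which depends only on $c$. So these operators are nonzero
multiples of the matrix units on $\Delta_c$, and they vanish on the other
$\Delta_{c'}$.

It follows that the action map
$$Q_{\mu,\bbK}\to\bigoplus_c\Hom_\bbK\big((\Delta_{c,\bbK})_\mu,\Delta_{c,\bbK}\big)$$
is surjective. Both sides have dimension $\ell^{2N}$, so it is an isomorphism.
Therefore $\calC_\bbK$ is semisimple. Formula \eqref{eq:projector} has just been
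checked on its simple objects.
\end{proof}

\section{Center and cohomology}

\subsection{The deformed center}\label{sec:center}
An element of $Z(\calC_S)$ acts on each $\Delta_c$ by a scalar in $S$. This defines a
homomorphism $\chi:Z(\calC_S)\to\Fun(\LL,S)$.

\begin{theorem}\label{thm:center}\hfill
\begin{itemize}
\item[(a)] The map $\chi$ is an isomorphism onto $\calZ$. Hence
$\bfa=\chi^{-1}\circ\res$ is an isomorphism of $S$-algebras
$H_T^\bullet(X)_{\hat0}\to Z(\calC_S)$.
\item[(b)] It specializes to an $\ell\LL$-equivariant homomorphism
$\bar\bfa:H^\bullet(X)\to Z(\calC_\bbC)$, and
$Z(\calC_\bbC)^{\ell\LL}=Z(\uu_\zeta)^\LT$.
\item[(c)] The maps $\bfa$ and $\bar\bfa$ are compatible with the decompositions by
connected components and by blocks.
\end{itemize}
\end{theorem}

Let $P\in\calC_S$ be projective. A function $b\in\Fun(\LL,S)$ acts on $P_\bbK$ by the
finite sum $\sum_cb_c\varepsilon_c$. We must decide when this operator preserves $P$.

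Fix $\alpha\in\Phi^+$. Since $\alpha/D(c)\in S_\alpha$, formula \eqref{eq:projector}
shows that $\alpha\varepsilon_c$ preserves $P_{S_\alpha}$. Let
$r_c^\alpha\in\End(P_{\Bbbk_\alpha})$ be its reduction modulo $\alpha$.

\begin{lemma}\label{lem:residue}\hfill
\begin{itemize}
\item[(a)] A function $b$ preserves $P$ if $\sum_cb_cr_c^\alpha=0$ for all
$\alpha\in\Phi^+$.
\item[(b)] Each composition factor of the image of $r^\alpha_c$ is $L_c$ or
$L_{\alpha\da c}$.
\item[(c)] For each $\alpha$-string $J$ we have $\sum_{c\in J}r_c^\alpha=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition in (a) says that $\alpha b$ maps $P_{S_\alpha}$ into
$\alpha P_{S_\alpha}$, that is, $b$ has no pole along $\alpha$. By
\eqref{eq:projector} it has no pole along any other prime. Since $P$ is free over the
factorial ring $S$, this proves (a).

The vectors in the image of $E_\tp1_{c-\sigma}$ have weight $c+\sigma$ and are killed
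by all $E_k$. So by \eqref{eq:projector} the image of $r_c^\alpha$ is contained in a
sum of quotients of $\Delta_{c,\Bbbk_\alpha}$. Now (b) follows from Lemma
\ref{lem:factors}.

Since $\sum_c\varepsilon_c=1$, we have
$\sum_{c\in J}r^\alpha_c=-\sum_{c\notin J}r^\alpha_c$. By (b), the composition
factors of the image of this map are indexed both by elements of $J$ and by elements
outside $J$. So the image is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Let $z\in Z(\calC_S)$ and $a=\chi(z)$. By Proposition \ref{prop:projector}, the
element $z$ acts on each projective $P\subset P_\bbK$ by $\sum_ca_c\varepsilon_c$. So
$\chi$ is injective. Over $\Bbbk_\alpha$, the simple module $L_{\alpha\da c}$ is a
subquotient of both $\Delta_c$ and $\Delta_{\alpha\da c}$. Hence
$a_c\equiv a_{\alpha\da c}\bmod\alpha$, and $a\in\calZ$.

Conversely, a function $a\in\calZ$ is constant modulo $\alpha$ on each
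$\alpha$-string. By Lemma \ref{lem:residue}(a),(c), it preserves every projective
object. It commutes with all morphisms, so it defines an element of $Z(\calC_S)$,
which acts on $\Delta_c$ by $a_c$. Together with Proposition \ref{prop:coh}, this
proves (a).

Base change to $\bbC$ kills $\frakm\calZ$, so it induces a map $\bar\bfa$ on
$\calZ/\frakm\calZ=H^\bullet(X)$. The shift of the grading by $\ell\nu$ takes
$\Delta_c$ to $\Delta_{c+\ell\nu}$, whence the equivariance. The algebra $\uu_\zeta$
is the direct sum of the modules $Q_{\mu,\bbC}$ over $\mu\in\LL/\ell\LL$. So a shift
invariant element of $Z(\calC_\bbC)$ is the same as a central element of $\uu_\zeta$
of weight zero, that is, an element of $Z(\uu_\zeta)^\LT$. This proves (b).

An isomorphism of rings matches the primitive idempotents. The idempotents of $\calZ$
are characteristic functions of subsets $\Omega\subset\LL$. Such a function is the
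unit of the open and closed subset of $X$ with fixed points $\Omega$. It is also the
projector on the summand of $\calC_S$, or of $\calC_\bbC$, which contains exactly the
$\Delta_c$ with $c\in\Omega$. This proves (c).
\end{proof}

\begin{remark}
In \cite{BBSV} the baby Verma module with highest weight $\lambda$ is matched with
the point $t^{\lambda+\check\rho}$, while we match it with $t^{\lambda-\sigma}$. The
two maps $\bfa$ differ by the automorphism $t^{\ell\check\rho}$ of $X$.
\end{remark}

\subsection{The specialization in type $B_2$}\label{sec:B2}
From now on we identify $Z(\calC_S)$ with $\calZ$. We use two more standard facts.
First, $\Ut$ is a Hopf algebra \cite{DKP}. So for $V\in\calC_\bbC$ the functor
$-\otimes V$ acts on $\calC_S$, has an exact right adjoint, and preserves
projectives. Second, for each dominant $\nu$, the Weyl module of \cite{APW} restricts
to an object $V(\nu)\in\calC_\bbC$ whose character is given by Weyl's formula.

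For a projective $P$, let $[P:c]$ be the rank of the free $S$-module
$\Hom(P,\Delta_c)$. It is the multiplicity of $\Delta_{c,\bbK}$ in $P_\bbK$. The
\emph{support} of $P$ is the set where it is nonzero. Comparing characters, we get
\begin{equation}\label{eq:tensor}
[P\otimes V:c]=\sum_{c'}[P:c']\dim V_{c-c'}.
\end{equation}
Since $D(0)=1$, we have $\varepsilon_0\in\calZ$. The projective module
$P_0=\varepsilon_0Q_\sigma$ satisfies $[P_0:c]=\delta_{c,0}$.

Now let $\LG=Sp_4$. Then $\LL=\bbZ^2$ and $S=\bbC[[x,y]]$. The positive roots are
$x$, $y$, $x+y$, $x-y$, and their coroots are $(2,0)$, $(0,2)$, $(1,1)$, $(1,-1)$.
Let $\calO$ be the set of all $c=(c_1,c_2)$ which are congruent to $(\pm1,0)$ or
$(0,\pm1)$ modulo $\ell$. Set $\eta_c=\pm x$ in the first case, $\eta_c=\pm y$ in the
second one, and $\eta_c=0$ for $c\notin\calO$. Define
$$a_c=(c_2x+c_1y)\,\eta_c.$$

\begin{theorem}\label{thm:B2}
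The function $a$ belongs to $\calZ$. Its class $\bar a\in H^4(X)$ is nonzero and
$\ell\LL$-invariant, and $\bar\bfa(\bar a)=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the class $\bar a$.}
We have $\eta\in\calZ$ by \eqref{eq:equivariant}. For $\alpha=x\pm y$, the factor
$c_2x+c_1y$ changes by a multiple of $\alpha$ when $c$ changes by $\La$. For
$\alpha=x$ or $y$, the element $\eta_c$ is divisible by $\alpha$ whenever
$n_\alpha(c)\neq0$. So $a\in\calZ$. The class $\bar a$ is invariant because
$$a_{c+\ell\nu}-a_c=\ell(\nu_2x+\nu_1y)\,\eta_c.$$

For each $b\in\calZ$, the element
$$b_{(1,0)}-b_{(\ell,\ell-1)}+b_{(\ell-1,\ell)}-b_{(0,1)}$$
is divisible by $x+y$. Indeed, the first two points lie on one $(x+y)$-string, and so
do the last two. Pairing the first point with the last one, and the second with the
third, we see that it is also divisible by $x-y$. Dividing by $x^2-y^2$, we get an
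$S$-linear form $\calZ\to S$. Its value at $a$ is $-\ell$. Hence
$a\notin\frakm\calZ$.

\smallskip
\emph{Step 2: some projective modules.}
For $0<p<\ell$, let $\calO_p$ be the $W_{\ell,\af}$-orbit of $(p,0)$. These orbits
partition the set of weights with exactly one coordinate divisible by $\ell$, and
$\calO=\calO_1\cup\calO_{\ell-1}$. Let $\pr_p\in\calZ$ be the characteristic function
of $\calO_p$. The weights of $V=V(1,0)$ are $(\pm1,0)$ and $(0,\pm1)$. Those of
$V'=V(1,1)$ are $(\pm1,\pm1)$ and $0$. All have multiplicity one. Define
\begin{gather*}
P_p=\pr_p(P_{p-1}\otimes V)\quad(0<p<\ell),\\
P'_{\ell-1}=\pr_{\ell-1}(P_{\ell-1}\otimes V'),\qquad
P'_p=\pr_p(P'_{p+1}\otimes V)\quad(0<p<\ell-1).
\end{gather*}
We claim that $P_p$ and $P'_p$ are multiplicity free, with supports
$$\Sigma_p=W(p,0),\qquad\Sigma'_p=W(p,0)\cup W(\ell,\ell-p).$$
This follows from \eqref{eq:tensor} and two observations. First, adding the weights
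of $V$ to a point $w(p\pm1,0)$ of $\calO_{p\pm1}$, where $w\in W_{\ell,\af}$, gives
exactly one point of $\calO_p$, namely $w(p,0)$. Second, adding the weights of $V'$
to $(\ell-1,0)$ gives the three points $(\ell-1,0)$, $(\ell,\pm1)$ of
$\calO_{\ell-1}$, and two points outside it.

If $c$ is the lexicographically smallest element of the support of a projective $P$,
then $P_\bbC$ maps onto $L_c$. Indeed, $P_\bbC$ maps onto some composition factor
$L_{c'}$ of $\Delta_{c,\bbC}$. Then $c'\leqslant c$, and $c'$ lies in the support
because the map lifts to $\Delta_{c',\bbC}$. So $c'=c$.

For $P_1$, $P_{\ell-1}$, $P'_1$, $P'_{\ell-1}$, the smallest elements are $(-1,0)$,
$(1-\ell,0)$, $(-\ell,1-\ell)$, $(-\ell,-1)$. They represent the four classes of
$\calO$ modulo $\ell\LL$. Thus the shifts of these four modules generate the summand
of $\calC_\bbC$ attached to $\calO$. The element $\bar\bfa(\bar a)$ is shift
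invariant and vanishes on the complementary summand. So it remains to prove that $a$
acts on each of the four modules by an element of $\frakm\End(P)$.

\smallskip
\emph{Step 3: the action of $a$.}
Let $p\in\{1,\ell-1\}$ and $q=\ell-p$. Let $\epsilon=\pm1$ be congruent to $p$ modulo
$\ell$. On $\Sigma_p$ the function $a$ is the constant $\epsilon p\,xy$. This settles
the case of $P_p$.

Define a function $b$ on $\Sigma'_p$ by
$$b_{\pm(p,0)}=2x,\qquad b_{\pm(\ell,q)}=x-y,\qquad b_{\pm(\ell,-q)}=x+y,$$
and by $0$ at the six other points. Let $b'$ be obtained from $b$ by exchanging $c_1$
with $c_2$ and $x$ with $y$. On $\Sigma'_p$ we have
\begin{equation}\label{eq:decomp}
\epsilon\,a=\ell\,(y\,b+x\,b')-(\ell+q)\,xy.
\end{equation}
Indeed, both sides are even in $c$ and invariant under the exchange. At $(p,0)$ both
are equal to $p\,xy$, and at $(\ell,\pm q)$ both are equal to $-q\,xy\mp\ell y^2$.

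It is now enough to show that $b$ and $b'$ preserve $P'_p$. We apply Lemma
\ref{lem:residue}(a) to $b$; the verification for $b'$ is symmetric.

For $\alpha=x$ or $y$, the function $b$ is constant modulo $\alpha$ on the
intersection of $\Sigma'_p$ with each $\alpha$-string. So Lemma \ref{lem:residue}(c)
applies.

For $\alpha=x+y$, the strings meet $\Sigma'_p$ in the following two sets of
consecutive points, and in their negatives:
$$\{(q,-\ell),(\ell,-q)\},\qquad\{(-q,-\ell),(0,-p),(p,0),(\ell,q)\}.$$
The values of $b$ on these sets are $(0,\,x+y)$ and $(0,\,0,\,2x,\,x-y)$. Lemma
\ref{lem:residue}(c) applies again to the sets with two elements. Write a set with
four elements as $c^1,\dots,c^4$, with $\alpha\da c^i=c^{i-1}$, and put
$c^0=\alpha\da c^1$. The values of $b$ agree modulo $\alpha$ at $c^1$, $c^2$, and also
at $c^3$, $c^4$. So we need the vanishing of
$$r=r^\alpha_{c^1}+r^\alpha_{c^2}=-r^\alpha_{c^3}-r^\alpha_{c^4}.$$
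By Lemma \ref{lem:residue}(b), the only possible composition factor of the image of
$r$ is $L_{c^2}$. Let $d_i$ be the dimension of
$\Hom((P'_p)_{\Bbbk_\alpha},L_{c^i})$. Lemma \ref{lem:factors} gives
$[P'_p:c^i]=d_i+d_{i-1}$. Since $c^0$ is not in the support, we get $d_0=0$, then
$d_1=1$ and $d_2=0$. Hence $r=0$.

The case $\alpha=x-y$ is obtained by changing the signs of $c_2$ and $y$, which does
not change $b$.
\end{proof}

\subsection{The invariant classes}
We return to an arbitrary group.

\begin{theorem}\label{thm:inv}
The restriction of $\bar\bfa$ to $H^\bullet(X)^W$ is injective.
\end{theorem}

For a projective $P\in\calC_S$ and $\varphi\in\End(P)$, let $\tr_c(\varphi)\in S$ be
the trace of $\varphi$ on $\Hom(P,\Delta_c)$. We call $c\mapsto\tr_c(\varphi)$ a
\emph{trace function}. It has finite support.

\begin{lemma}\label{lem:trace}
The sum $\tau(\varphi)=\sum_c\tr_c(\varphi)/D(c)$ belongs to $S$.
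\end{lemma}

\begin{proof}
Its poles are at most simple, and lie along the roots. Fix $\alpha\in\Phi^+$. Let
$t_c$ be the trace of $\varphi$ on $\Hom(P_{\Bbbk_\alpha},L_c)$, and let
$\theta_c\in\Bbbk_\alpha$ be the class of $\alpha/D(c)$. By Lemma \ref{lem:factors},
the class of $\alpha\tau(\varphi)$ in $\Bbbk_\alpha$ is
$$\sum_{c,\ n_\alpha(c)\neq0}(t_c+t_{\alpha\da c})\,\theta_c.$$
Since $D(\alpha\da c)=s_\alpha D(c)$, we have $\theta_{\alpha\da c}=-\theta_c$. So
this sum is zero.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\phi:\LL\to S$ have finite support and satisfy $\phi(wc)=w\phi(c)$ for all
$w\in W$. Then $\phi$ is a sum of trace functions.
\end{lemma}

\begin{proof}
Let $\nu$ be dominant, with stabilizer $W_\nu$ in $W$, and let $g\in S^{W_\nu}$. By
induction on the dominance order, it suffices to find a $W$-equivariant trace
function which takes the value $g$ at $\nu$ and vanishes at every dominant weight
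$\nu'\not\leqslant\nu$.

Let $\nu_1$ be the sum of the fundamental weights which occur in $\nu$. Then
$0\leqslant\langle\alpha,\nu_1\rangle\leqslant h-1<\ell$ for all $\alpha\in\Phi^+$.
So the stabilizer of $\nu_1$ in $W_{\ell,\af}$ is $W_\nu$. Define $b_{w\nu_1}=w(g)$
for $w\in W_{\ell,\af}$, and $b_c=0$ outside this orbit. Then $b\in\calZ$ by
\eqref{eq:equivariant}. Consider the endomorphism $\varphi=b\otimes1$ of
$(P_0\otimes V(\nu_1))\otimes V(\nu-\nu_1)$. As in \eqref{eq:tensor}, we have
$$\tr_c(\varphi)=\sum_{c'}b_{c'}\,\dim V(\nu_1)_{c'}\,\dim V(\nu-\nu_1)_{c-c'}.$$
This function has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Lift a nonzero $W$-invariant class to a $W$-invariant element $a\in\calZ$. One of the
coordinates of $a$ in \eqref{eq:basis} is a unit. By triangularity, this coordinate
is given by a linear form $\calZ\to S$ of the shape
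$$b\mapsto\sum_c\psi(c)\,b_c,$$
where $\psi:\LL\to\bbK$ has finite support. The function with value $D(c)$ at $c$ and
$0$ elsewhere belongs to $\calZ$. Hence $D(c)\psi(c)\in S$ for all $c$.

Replace $\psi$ by its average over $W$. We still have $D(c)\psi(c)\in S$. The sum
$\sum_c\psi(c)a_c$ is replaced by its own average, so it is still a unit. By Lemma
\ref{lem:span}, the function $D\psi$ is now a sum of trace functions. So for some
projective $P$ and some $\varphi\in\End(P)$ we have
$$\tau(a\varphi)=\sum_ca_c\tr_c(\varphi)/D(c)\notin\frakm.$$
By Lemma \ref{lem:trace}, the action of $a$ on $P$ is not in $\frakm\End(P)$. Since
$\End(P)/\frakm\End(P)=\End(P_\bbC)$, the class of $a$ acts nontrivially on $P_\bbC$.
\end{proof}

\end{document}
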